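\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\P{{\mathbb P}}\def\G{{\mathbb G}}\def\A{{\mathbb A}}\def\F{{\mathbb F}}
\def\cM{{\mathscr M}}\def\cL{{\mathscr L}}\def\cV{{\mathscr V}}\def\cW{{\mathscr W}}
\def\ba{{\mathbf a}}\def\ot{\otimes}\def\lra{\longrightarrow}
\def\ol#1{\overline{#1}}\def\wt#1{\widetilde{#1}}
\def\Ext{\mathrm{Ext}}\def\Hom{\mathrm{Hom}}\def\ord{\mathrm{ord}}

\begin{document}
\title{Non-vanishing of CM Regulators and Schwarz's List}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $K_1$-regulators of the fibrations with relative multiplication introduced by Asakura and Otsubo, who expected them to be non-zero in general. The real regulator is non-zero precisely when the local exponents lie outside Schwarz's list. The Hodge and $\ell$-adic regulators all vanish precisely for one explicit family of exponents and three further classes.
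\end{abstract}

\maketitle

\section{Introduction}

In \cite{AO2}, Asakura and Otsubo studied fibrations $f\colon X\to\P^1$ whose relative $H^1$ has rank two over a number field $K$ and degenerates totally at $t=1$. They expressed a part of Beilinson's regulator on $K_1$ by values of ${}_3F_2$. Their formula does not decide whether this regulator is non-zero, and they expected that it is so in general. In this paper we determine when the extension behind their formula splits.

Let $X^{(l)}$ be a smooth model of the pull-back of $X$ by $t\mapsto t^l$. For each simple factor of $K[\mu_l]$, the fibers over $\mu_l$ give an extension $0\to H\to M\to E\to 0$, where $H$ is a piece of $H^2(X^{(l)})$ and $E$ is a sum of copies of $\Q(-2)$. The regulator in question is the connecting homomorphism
\[
\rho\colon E(2)\lra \Ext^1(\Q,H(2)).
\]
It has a real version $\rho_\R$ and $\ell$-adic versions $\rho_\ell$. Suppose that $H\ne0$, and let $\ba=(a_1,a_2;b_1,b_2)\in(\Q/\Z)^4$ be the local exponents at $0$ and $\infty$.

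Our first result is that $\rho_\R$ is non-zero on \emph{every} eigenspace of $H$ of Hodge type $(1,1)$. Such an eigenspace exists unless $\ba$ belongs to Schwarz's list of algebraic Gauss hypergeometric functions. Outside this list, therefore, $\rho$ is injective.

Our second result is a criterion for $\rho_\ell$ to be ramified at a prime dividing the denominator of $\ba$. It applies to all of Schwarz's list except, up to the obvious symmetries,
\[
(x,\tfrac12-x;\,x,\tfrac12-x),\quad \tfrac18(1,1;3,3),\quad
\tfrac1{12}(1,2;2,7),\quad \tfrac1{15}(1,2;8,4).
\]
Our third result is that $\rho$ and all the $\rho_\ell$ vanish in these four cases. Thus the expectation fails there, and in every other case the higher Chow cycles of \cite{AO2} are non-zero. One point is left open: for the remaining members of Schwarz's list we prove $\rho_\ell\neq0$, but not $\rho\ne0$ (Remark \ref{open}).

The non-vanishing was proved in \cite[Theorem 6.6]{AO1} for the curves $y^p=x^a(1-x)^b(t^l-x)^{p-b}$, with $p$ and $l$ distinct primes, under a restriction on the parameters. A sharper form of the regulator formula is stated in \cite[Theorem 3.1]{AOT}. That paper treats the case where $H$ is entirely of type $(1,1)$, and it contains Terasoma's interpretation of the ${}_3F_2$-values on Fermat surfaces, which underlies our \S\ref{model}. Sarkar \cite{Sarkar} wrote the real regulators of closely related cycles on Fermat Jacobians as differences of ${}_3F_2$-values, and checked their non-vanishing numerically for five degrees. For particular elliptic surfaces there are $p$-adic results of Asakura \cite{A} and Asakura--Sato \cite{AS}.

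The theorems are stated in \S\ref{main-sect}. Their proofs start from rigidity, which replaces $X$ by an arrangement of six lines. The real regulator is then computed on Beilinson's cycle \cite{Be1} in a product of curves, as a series with positive terms. For $\rho_\ell$ we use the idea, familiar from Mildenhall \cite{Mil} and Flach \cite{Flach}, of taking the boundary of a $K_1$-class on a special fiber. Our special fiber is an analogue of the Artin--Schreier components of Coleman--McCallum \cite{CM}. The splitting for denominator $8$ is an instance of the Manin--Drinfeld principle, and for $12$ and $15$ it comes from an explicit symbol in $K_2$.

\medskip
\noindent{\bf Notations.}
Varieties are defined over $\ol\Q\subset\C$. For $x\in\Q/\Z$, $\{x\}\in[0,1)$ is its fractional part. We write $(\alpha)_j$ for the Pochhammer symbol, $H_\cM$ for motivic cohomology, and $v_p$ for the valuation with $v_p(p)=1$. The prime $\ell$ is unrelated to the degree $l$. Statements of \cite{AO2} are numbered as in its arXiv version.

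\section{Fibrations and Their Exponents}

\subsection{Setting and notation}
Put $S=\P^1\setminus\{0,1,\infty\}$. As in \cite[\S3]{AO2}, let $f\colon X\to\P^1$ be a surjective morphism from a smooth projective variety such that:
\begin{enumerate}
\item[\bf(a)] a number field $K$ acts on the variation $R^1f_*\Q$, which has rank two over $K$;
\item[\bf(b)] the fibers over $S$ are smooth;
\item[\bf(c)] the monodromy $T_1$ at $t=1$ is unipotent, and $\log T_1$ has rank $[K:\Q]$.
\end{enumerate}
Let $\pi(t)=t^l$ and $R=K[\mu_l]$. Then $R$ acts on the variation $\cM=\pi_*\Q\ot R^1f_*\Q$ over $S$. With $j\colon S\hookrightarrow\P^1$, put
\[
H^{(l)}=H^1(\P^1,j_*\cM),\quad M^{(l)}=H^1(S,\cM),\quad E_1=(R^1j_*\cM)_1 .
\]

Fix a homomorphism $\chi\colon R\to\ol\Q$, and let $eR$ be the simple factor through which it factors, $e$ being an idempotent. Let $e^{2\pi ia_1},e^{2\pi ia_2}$ and $e^{2\pi ib_1},e^{2\pi ib_2}$ be the eigenvalues of the monodromy of the eigenspace $\cM^\chi$ at $0$ and at $\infty$. Put
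\[
\ba=(a_1,a_2;b_1,b_2)\in(\Q/\Z)^4 .
\]
In the notation of \cite{AO2}, $a_j=k/l+\alpha_j^\chi$ and $b_j=-k/l+\beta_j^\chi$. The conjugates of $\chi$ give the quadruples $s\ba$ with $s\in\hat\Z^\times$.

We use the following facts from \cite[Lemmas 3.2, 3.8, 3.9, 5.1 and \S4.1]{AO2}. The local system $\cM^\chi$ is irreducible, and both of its Hodge numbers are $1$. One has
\begin{equation}\label{basic}
a_1+a_2+b_1+b_2=0,\qquad a_i+b_j\ne0\quad(i,j=1,2),
\end{equation}
and $E_1\cong R\ot\Q(-2)$. If an entry of $\ba$ is zero, then $eH^{(l)}=0$. Except in Corollary \ref{cor}, \emph{we assume that no entry of $\ba$ is zero}; this is the hypothesis of the regulator formula \cite[Theorem 4.3]{AO2}. With $H=eH^{(l)}$, $M=eM^{(l)}$ and $E=eE_1$, there is then an exact sequence
\begin{equation}\label{ext}
0\lra H\lra M\lra E\lra0,
\end{equation}
where $H$ is pure of weight $2$, and $H$ and $E$ have rank one over $eR$.

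\subsection{Regulators}
The sequence \eqref{ext} exists both for mixed de Rham--Hodge structures and for $\ell$-adic Galois representations. It gives connecting homomorphisms on the $\Q$-vector space $E(2)$:
\begin{align*}
\rho&\colon E(2)\lra\Ext^1_{\mathrm{MdRH}}(\Q,H(2)),\\
\rho_\R&\colon E(2)\lra\Ext^1_{\R\text{-}\mathrm{MHS}}(\R,H_\R(2))=H^{1,1}\cap H_\R(1),\\
\rho_\ell&\colon E(2)\lra\varinjlim_F H^1(F,H_\ell(2)).
\end{align*}
Here $F$ runs over sufficiently large number fields. The map $\rho_\R$ factors through $\rho$, and we write $\rho_\R^\chi$ for its component in $H^\chi$. These maps are $eR$-linear, so each is either zero or injective.

\subsection{Invariants of $\ba$}
Put
\[
|\ba|=\{a_1\}+\{a_2\}+\{b_1\}+\{b_2\}\in\{1,2,3\}.
\]
We say that $\ba$ is \emph{of Schwarz type} if $|s\ba|\ne2$ for all $s\in\hat\Z^\times$. These quadruples are listed in \S\ref{list}. Let $N$, $m$ and $n$ be the orders of $\ba$, $a_1+b_2$ and $a_1+b_1$ respectively. By \eqref{basic}, $m,n>1$.

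Two quadruples are \emph{equivalent} if they are related by a succession of the following operations: multiplying by $s\in\hat\Z^\times$, exchanging $a_1$ and $a_2$, exchanging $b_1$ and $b_2$, and exchanging the two pairs. This preserves $N$ and the unordered pair $\{m,n\}$. We call $\ba$ \emph{exceptional} if it is equivalent to one of
\begin{align*}
&\text{(E1)}\quad (x,\tfrac12-x;\,x,\tfrac12-x),\ \ 2x\ne0,
&&\text{(E2)}\quad \tfrac18(1,1;3,3),\\
&\text{(E3)}\quad \tfrac1{12}(1,2;2,7),
&&\text{(E4)}\quad \tfrac1{15}(1,2;8,4).
\end{align*}

\section{Main Theorems}\label{main-sect}

\subsection{Real regulator}
\begin{thm}[Real non-vanishing]\label{real}
The eigenspace $H^\chi$ has Hodge type $(1,1)$ if and only if $|\ba|=2$. In that case $\rho_\R^\chi$ is injective.
\end{thm}
The first assertion is known (see \cite[Remark 4.2]{AO2}).

\subsection{$\ell$-adic regulator}
For a prime $p$ and an integer $d\ge1$, put
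\[
\theta_p(d)=v_p(d)+\frac1{p-1}\quad\text{if }p\mid d,\qquad
\theta_p(d)=0\quad\text{if }p\nmid d .
\]
\begin{thm}[Ramification]\label{ram}
Suppose that
\begin{equation}\label{ineq}
\theta_p(N)>\theta_p(m)+\theta_p(n),
\end{equation}
and let $\ell\ne p$. Then the $\ell$-adic realization of \eqref{ext} does not split over any open subgroup of an inertia group at $p$. In particular, $\rho_\ell$ is injective.
\end{thm}

\subsection{Classification}
\begin{thm}[Classification]\label{main}
Let $f$ satisfy {\bf(a)}--{\bf(c)}, let $l\ge1$, and suppose that no entry of $\ba$ is zero.
\begin{enumerate}
\item[(A)] If $\ba$ is not of Schwarz type, then $\rho_\R$ and $\rho$ are injective.
\item[(B)] If $\ba$ is of Schwarz type but not exceptional, then $\rho_\R=0$, and there is a prime $p$ such that $\rho_\ell$ is injective for all $\ell\ne p$.
\item[(C)] If $\ba$ is exceptional, then $\rho=0$ and $\rho_\ell=0$ for all $\ell$.
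\end{enumerate}
Hence \eqref{ext} splits in all realizations if and only if $\ba$ is exceptional.
\end{thm}

By \cite[Proposition 4.4]{AO2}, every element of $E_1(2)$ is the class of a higher Chow cycle supported on the fibers of $X^{(l)}$ over $\mu_l$. Summing over all $e$, we regard $\rho$ and $\rho_\ell$ as maps on $E_1(2)$, which has dimension $l[K:\Q]$.

\begin{cor}\label{cor}
The common kernel of $\rho$ and all the $\rho_\ell$ in $E_1(2)$ has dimension at most $8[K:\Q]$. Equality holds for the Legendre family when $8\mid l$. A cycle whose class lies outside this kernel is non-zero in $H^3_\cM(X^{(l)},\Q(2))$.
\end{cor}

\begin{rem}\label{open}
Case (B) consists of the quadruples $(x,x;\frac12-x,\frac12-x)$ with $8x\ne0$, which come from the Legendre family, and finitely many others, all with $N\le60$. There $\Ext^1_{\mathrm{MHS}}(\Q,H(2))$ is a compact torus modulo its torsion. The non-vanishing of $\rho$ itself is then an irrationality problem, which we do not solve. In all other cases Theorem \ref{main} decides whether $\rho$ vanishes.
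\end{rem}

\section{Key Lemmas}

\subsection{Key Lemma 1}\label{model}
In the plane $\{z_1+z_2+z_3+z_4=0\}\subset\P^3$, put
\[
T=\{z_1z_2z_3z_4\ne0\},\quad D_j=T\cap\{z_1+z_j=0\},\quad U=T\setminus(D_3\cup D_4),
\]
where $j=2,3,4$. Each $D_j$ is isomorphic to $\G_m$, and $D_i$ meets $D_j$ transversally at one point $P_{ij}$.

Let $L\subset\ol\Q$ be a number field containing $\chi(R)$ and $\mu_{3N}$. Let $\cL$ be the $L$-local system of rank one on $T$ defined by $z_1^{a_1}z_2^{a_2}z_3^{b_1}z_4^{b_2}$. Cohomology with coefficients in $\cL$, motivic or otherwise, means the corresponding eigenspace in $H^*(-)\ot_\Q L$ of a finite Galois covering which trivializes $\cL$.

We use two systems of coordinates. With $(\xi,\eta)=(1+z_1/z_3,\,1+z_1/z_4)$,
\begin{equation}\label{coord1}
\begin{gathered}
U=\{\xi\eta(1-\xi)(1-\eta)(1-\xi\eta)\ne0\},\qquad P_{34}=(0,0),\\
\cL:\ (1-\xi)^{a_1+b_2}(1-\eta)^{a_1+b_1}(1-\xi\eta)^{a_2}.
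\end{gathered}
\end{equation}
With $(u,v)=(-z_1/z_3,\,-z_4/z_2)$, $U$ is the complement of the diagonal in $S\times S$, and $\cL=\cL_1\boxtimes\cL_2$ where
\begin{equation}\label{coord2}
\cL_1:\ u^{a_1}(1-u)^{-a_1-b_1},\qquad \cL_2:\ v^{b_2}(1-v)^{a_1+b_1}.
\end{equation}
The diagonal is $D_4\setminus\{P_{34}\}$, and $\cL$ restricts there to the non-trivial system $u^{a_1+b_2}$. The Gysin sequence shows that $H^i(U,\cL)=0$ for $i\ne2$, and gives
\begin{equation}\label{gysin}
0\lra H^1(S,\cL_1)\ot_LH^1(S,\cL_2)\lra H^2(U,\cL)\lra L(-2)\lra0 .
\end{equation}
The last map is the double residue at $P_{34}$. The first term is pure of weight $2$, since each $\cL_i$ is ramified at all of $0,1,\infty$.

\begin{lem}[Key Lemma 1]\label{key1}
After the extension of scalars $\chi\colon eR\to L$, the sequence \eqref{ext} is isomorphic to \eqref{gysin}. This holds for mixed de Rham--Hodge structures, and for $\ell$-adic representations over a sufficiently large number field.
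\end{lem}
\begin{proof}
Put $A=a_1+b_2$ and $B=a_1+b_1$, and consider $t=1-\xi\eta\colon U\to S$. A fiber is the $\xi$-line minus $0,1,1-t,\infty$, and $\cL$ has the non-zero exponents $-B,A,B,-A$ at these points. So $R^it_*\cL=0$ for $i\ne1$, and $H^2(U,\cL)=H^1(S,\cV')$ with $\cV'=R^1t_*\cL$. The variation $\cV'$ has rank two over $L$, and is a direct factor of the relative $H^1$ of a smooth projective family of curves, tensored with $L$.

Choose rational representatives of the exponents. Integration over a circle in $|1-t|<|\xi|<1$ gives the period
\[
\frac{t^{a_2}}{2\pi i}\oint(1-\xi)^A\Bigl(1-\frac{1-t}\xi\Bigr)^B\frac{d\xi}\xi
=t^{a_2}\,{}_2F_1\left({-A,-B\atop1};1-t\right).
\]
This function satisfies an irreducible Gauss equation. Its exponents modulo $\Z$ are $a_1,a_2$ at $0$, $0,0$ at $1$, and $b_1,b_2$ at $\infty$. Thus $\cV'$ and $\cV=e\cM\ot_{eR}L$ are absolutely irreducible hypergeometric local systems with the same exponents. By rigidity \cite[Theorem 3.5]{BH} they are isomorphic over $\C$. Hence $\Hom_L(\cV,\cV')$ has dimension one over $L$.

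By the theorem of the fixed part \cite[4.1.2]{D}, this space is a Hodge structure of weight $0$ with an action of $L$. An eigenvector of type $(r,-r)$ is an isomorphism from an eigenspace of $\cV$ to one of $\cV'$ which shifts Hodge types by $(r,-r)$. The source has both types $(1,0)$ and $(0,1)$, and the target has no others. So $r=0$, and $\cV\cong\cV'$ as variations of Hodge structure.

By \cite[4.4.3]{D}, this isomorphism comes from an isogeny of abelian schemes over $S_\C$. It is defined over $\ol\Q$ because both abelian schemes are. Applying $H^1(S,-)$ gives an isomorphism in every realization. It identifies the two sequences, since both are given by the weight filtration.
\end{proof}

The extension of scalars replaces \eqref{ext} by a sum of copies of itself, so it does not affect splitting. Note also that a smooth compactification of the abelian scheme of $\cV'$ satisfies {\bf(a)}--{\bf(c)}. Hence every quadruple satisfying \eqref{basic} occurs.

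\subsection{Key Lemma 2}
Let $C$ be the projective Fermat curve $w^N+w'^N=1$, and put $u=w^N$. Fix $\beta\in\frac1N\Z$ with $0<\beta<1$. For $\alpha\in\frac1N\Z$ with $0<\alpha<1-\beta$, the form
\[
\omega_\alpha=u^{\alpha-1}(1-u)^{\beta-1}du
\]
is holomorphic on $C$. Put $c_j=(1-\beta)_j/j!>0$. For two such numbers $\alpha\ne\alpha'$, put
\[
\Phi(\alpha,\alpha')=\sum_{j,k\ge0}
\frac{c_jc_k}{|\alpha+j-\alpha'-k|\,\max(\alpha+j,\alpha'+k)} .
\]

\begin{lem}[Key Lemma 2]\label{key2}
We have
\[
\frac1{\pi iN}\int_C\log|1-w|\;\omega_\alpha\wedge\ol{\omega_{\alpha'}}
=\Phi(\alpha,\alpha')+\Phi(1-\alpha-\beta,1-\alpha'-\beta)>0 .
\]
\end{lem}
\begin{proof}
The integral converges absolutely, and the integrand descends along the map $w\colon C\to\P^1$ of degree $N$. With $w=re^{i\vartheta}$, the left-hand side is
\[
\frac{2N^2}\pi\int_\C(-\log|1-w|)\,w^{N\alpha}\ol w^{N\alpha'}|1-w^N|^{2\beta-2}\,\frac{dr}r\,d\vartheta .
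\]
For $r<1$ we have the expansions
\[
-\log|1-w|=\sum_{h\ne0}\frac{r^{|h|}e^{ih\vartheta}}{2|h|},\qquad
|1-w^N|^{2\beta-2}=\sum_{j,k\ge0}c_jc_kw^{Nj}\ol w^{Nk}.
\]
Put $x=\alpha+j$ and $y=\alpha'+k$, so that $x\ne y$. Integration in $\vartheta$ selects $h=N(y-x)$, and the $(j,k)$-term becomes
\[
\frac{\pi c_jc_k}{N|x-y|}\,r^{2N\max(x,y)} .
\]
These terms are positive, so we may integrate them one by one against $dr/r$. The region $r<1$ therefore contributes $\Phi(\alpha,\alpha')$.

For $r>1$ substitute $1/w$ for $w$. This replaces $(\alpha,\alpha')$ by $(1-\alpha-\beta,1-\alpha'-\beta)$, and $\log|1-w|$ by $\log|1-w|-\log r$. The term $\log r$ integrates to zero on each circle, again because $x\ne y$.
\end{proof}

\subsection{Key Lemma 3}
Put $U'=U\setminus D_2$. A class $\gamma\in H^2_\cM(U',\cL(2))$ has a double residue $r_{ij}(\gamma)\in L$ at each $P_{ij}$. It depends on the order of the two branches and on the choice of a point over $P_{ij}$, but only through a root of unity. So its absolute value in $\C$ is well defined.

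\begin{lem}[Key Lemma 3]\label{key3}
Suppose that the exponents of $z_1,\dots,z_4$ are $(s,2s,2s',s')$, where $s+s'$ has order $3$ in $\Q/\Z$. Then there is a class $\gamma\in H^2_\cM(U',\cL(2))$ with
\[
r_{23}(\gamma)=0,\qquad |r_{24}(\gamma)|=3\,|r_{34}(\gamma)|\ne0 .
\]
\end{lem}
\begin{proof}
Define an abelian \'etale covering $\wt T\to T$ by
\[
w_1^3=-z_1/z_2,\qquad w_2^3=-z_4/z_3,\qquad \tau^N=-\frac{w_1z_2}{w_2z_3}.
\]
Then $\tau^{3N}=-z_1z_2^2/(z_3^2z_4)$. So $\cL$ corresponds to the character $\kappa$ by which the Galois group acts on $\tau^{3Ns}w_2^{\pm1}$, where $s+s'=\pm\frac13$. Put $w_3=1/(w_1w_2)$. The relation $\sum z_i=0$ gives
\begin{equation}\label{tau}
\tau^N-1=\frac{w_1(w_2-w_1)(w_1+w_2+w_3)}{w_1^3-1}.
\end{equation}
Let $\omega$ be a primitive cube root of unity, and consider the symbol
\[
\gamma_0=\{1-\tau,\phi\},\qquad \phi=\prod_{j=1}^3\frac{1-\omega w_j}{1-w_j}.
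\]

On the inverse image $\wt U'$ of $U'$ we have $w_j^3\ne1$ and $w_1\ne w_2$. So $\phi$ is a unit there, and $1-\tau$ vanishes only where $w_1+w_2+w_3=0$. On that curve, if $\sigma=w_1w_2+w_2w_3+w_3w_1$, then
\[
\prod(1-w_j)=\sigma,\qquad \prod(1-\omega w_j)=\omega^2\sigma .
\]
Hence $\phi=\omega^2$ on it. The tame symbols of $\gamma_0$ on $\wt U'$ are thus torsion, and $\gamma_0$ extends to $H^2_\cM(\wt U',\Q(2))$. Let $\gamma$ be its projection to the eigenspace of $\cL$.

Over $P_{23}$ we have $\tau^{3N}=-1$. So $1-\tau$ is a unit there, and $r_{23}(\gamma)=0$.

Over $D_4$, the function $\phi$ is a unit at the generic point of every component. By \eqref{tau}, $1-\tau$ vanishes only on the component $\{w_1=w_2,\ \tau=1\}$, and to order one. This component is $\G_m$ with coordinate $w=w_1$. The restriction of $\phi$ to it is
\[
\Bigl(\frac{1-\omega w}{1-w}\Bigr)^2\,\frac{1-\omega w^{-2}}{1-w^{-2}},
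\quad\text{with divisor}\quad
3\bigl([\omega^{-1}]-[1]\bigr)+\bigl([-\omega^{-1}]-[-1]\bigr).
\]
The points with $w^3=1$ lie over $P_{24}$, and those with $w^3=-1$ lie over $P_{34}$. The stabilizer of the component is $\mu_3$, acting by multiplication on $w$, and $\kappa$ is faithful on it. Up to the common factor of the projector, we get $|r_{24}|=3|\omega-1|$ and $|r_{34}|=|\omega-1|$.
\end{proof}

\section{Proof of the Real Non-vanishing}

We prove Theorem \ref{real}. By Lemma \ref{key1} we may work with \eqref{gysin}. The groups $H^1(S,\cL_i)$ are eigenspaces of $H^1(C)$. Their exponents at $0,1,\infty$ are
\[
(a_1,\,-a_1-b_1,\,b_1)\quad\text{and}\quad(b_2,\,a_1+b_1,\,a_2).
\]
For each triple the sum of the fractional parts is $1$ or $2$, and this sum distinguishes the two Hodge types. The two sums add up to $|\ba|+1$. So the tensor product has type $(1,1)$ if and only if $|\ba|=2$.

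Suppose that $|\ba|=2$. The components $\rho_\R^\chi$ and $\rho_\R^{\ol\chi}$ vanish together. Replacing $\ba$ by $-\ba$ if necessary, we may assume $\{a_1\}+\{b_1\}<1$. Put
\[
\alpha=\{a_1\},\qquad \alpha'=\{-b_2\},\qquad \beta=1-\{a_1\}-\{b_1\}.
\]
Then $1-\alpha-\beta=\{b_1\}$ and $1-\alpha'-\beta=\{-a_2\}$ are positive, and $\alpha\ne\alpha'$ by \eqref{basic}. By \eqref{coord2}, the $(1,1)$-form $\Omega=\omega_\alpha\boxtimes\ol{\omega_{\alpha'}}$ and its conjugate span the eigenspaces of $H^2(C\times C,\C)$ attached to $\pm\ba$.

Write $\mathrm{div}(1-w)=\sum n_QQ$. The points $Q$ are cusps of $C$, that is, they lie over $u=0,1,\infty$. Fix a cusp $O$. Differences of cusps are torsion by Rohrlich \cite{R}, so $Q-O=\mathrm{div}(g_Q)$ with $g_Q\in\ol\Q(C)^\times\ot\Q$. Then
\[
Z=(\Delta_C,1-w)-\sum_Qn_Q\bigl[(Q\times C,g_Q)+(C\times O,g_Q)\bigr]
\]
has divisor zero, and defines an element of $H^3_\cM(C\times C,\Q(2))$. Up to a non-zero constant, the real regulator of a cycle $\sum(Y_i,g_i)$ sends a closed $(1,1)$-form $\Omega$ to $\sum\int_{Y_i}\log|g_i|\,\Omega$ (see \cite{Be1}, \cite{J}). Our $\Omega$ vanishes on horizontal and vertical curves. So the value for $Z$ is the integral in Lemma \ref{key2}, which is non-zero.

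The cycle $Z$ is supported on the complement $D$ of the inverse image of $U$. Its class in $H^3_D(C\times C)(2)$ is a Hodge class. The connecting homomorphism of the localization sequence sends this class to the regulator of $Z$, up to sign and modulo the classes of the components of $D$ (see \cite{J} and \cite[\S4.3]{AO2}). The $\cL$-eigenspace of that sequence is \eqref{gysin}. If $\rho_\R^\chi$ were zero, the components of the real regulator of $Z$ attached to $\pm\ba$ would vanish, and so would its value on $\Omega$. This is a contradiction. \qed

\section{Proof of the Ramification Theorem}

We prove Theorem \ref{ram}. Write $v=v_p$ and $\theta=\theta_p$. By \eqref{ineq}, $v(N)$ exceeds $v(m)$ and $v(n)$. Since $N$ is the least common multiple of $m$, $n$ and the order of $a_2$, the integer $Na_2$ is prime to $p$.

\subsection{Step 1: Residues on the generic fiber}
Consider the smooth surface
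\[
W:\ (1-x^m)(1-y^n)=1-z^N,\qquad xyz\ne0 .
\]
By \eqref{coord1}, its open subset $\wt U=\{z^N\ne1\}$ is a covering of $U$ with group $G=\mu_m\times\mu_n\times\mu_N$, and it trivializes $\cL$. The character of $\cL$ is faithful on $\mu_m$ and on $\mu_n$, and non-trivial on $\mu_p\subset\mu_N$. The points of $W$ over $P_{34}$ are the elements $(\alpha,\beta,\zeta)$ of $G$.

Suppose that the sequence splits over a finite extension $F$ of the maximal unramified extension of $\Q_p$. We may enlarge $F$ freely, and we assume $\mu_N\subset F$. Let $\Lambda$ be a completion of $L$ above $\ell$. By Lemma \ref{key1}, the $\cL$-eigenspace of $H^2(\wt U_{\ol F},\Lambda(2))$ contains a Galois invariant class with non-zero double residue. As $F$ has $\ell$-cohomological dimension one, this class lifts to an eigenvector
\[
\gamma\in H^2(\wt U_F,\Lambda(2)).
\]
After scaling, its double residues form a character $r\colon G\to\Lambda^\times$, which is that of $\cL$ or its inverse.

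The residue of $\gamma$ along $\{x=\alpha,\ z=\zeta\}$ lies in $H^1((\G_m\setminus\mu_n)_F,\Lambda(1))$. By Kummer theory, this space has a basis consisting of a uniformizer of $F$, $y$, and the functions $1-y/\beta$ for $\beta\in\mu_n$. The group $\mu_n$ fixes the first two classes and permutes the others, while the residue lies in a non-trivial eigenspace. So the first two classes do not occur. The same applies along $\{y=\beta,\ z=\zeta\}$. Since the two iterated residues at a crossing are opposite, we obtain
\begin{equation}\label{res}
\begin{split}
\partial_{\{x=1,\,z=\zeta\}}\gamma&=\sum_{\beta\in\mu_n}r(1,\beta,\zeta)\,[1-y/\beta],\\
\partial_{\{y=1,\,z=\zeta\}}\gamma&=-\sum_{\alpha\in\mu_m}r(\alpha,1,\zeta)\,[1-x/\alpha].
\end{split}
\end{equation}

\subsection{Step 2: An integral model}
Let $\zeta_p$ be a primitive $p$th root of unity and put $\varpi=\zeta_p-1$, so that $v(N\varpi)=\theta(N)$. By \eqref{ineq}, after enlarging $F$, there are $\lambda,\lambda'\in F$ with
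\[
mn\lambda\lambda'=N\varpi,\qquad
\delta:=v(m\lambda)-\theta(m)>0,\qquad \delta':=v(n\lambda')-\theta(n)>0 .
\]
Substitute $x=1+\lambda x'$, $y=1+\lambda'y'$ and $z=1+\varpi z'$. We have $v(\lambda)>v(1-\alpha)$ for all $\alpha\in\mu_m\setminus\{1\}$. Hence, modulo the maximal ideal of $\mathscr O_F$,
\[
\frac{x^m-1}{m\lambda}=x'\prod_{\alpha\ne1}\Bigl(1+\frac{\lambda x'}{1-\alpha}\Bigr)\equiv x' .
\]
In the same way,
\[
\frac{y^n-1}{n\lambda'}\equiv y',\qquad
\frac{z^N-1}{N\varpi}\equiv z'\prod_{j=1}^{p-1}\Bigl(1-\frac{z'}j\Bigr)\equiv z'-z'^p .
\]
Dividing the equation of $W$ by $N\varpi$, we obtain a smooth model $\cW$ of $W$ over $\mathscr O_F$, with special fiber
\[
V:\ x'y'=z'^p-z' .
\]
Among the components of $W\setminus\wt U$, only $\{x=1,\ z=\zeta_p^j\}$ and $\{y=1,\ z=\zeta_p^j\}$ with $j\in\F_p$ have closures meeting $V$. They meet it transversally in the lines
\[
C_j=\{x'=0,\ z'=j\}\quad\text{and}\quad C_j'=\{y'=0,\ z'=j\}.
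\]

\subsection{Step 3: The residue on the special fiber}
The complement of these lines in $V$ is $\G_m\times(\A^1\setminus\F_p)$, with coordinates $x'$ and $z'$. The residue $g=\partial_V\gamma$ is unramified there, so it is a linear combination of the classes of $x'$ and of the $z'-j$. Now $z'-j$ has order one along both $C_j$ and $C_j'$. The function $x'$ has order one along every $C_j$ and order zero along every $C_j'$. Therefore
\begin{equation}\label{const}
\ord_{C_j}(g)-\ord_{C'_j}(g)\quad\text{is independent of }j .
\end{equation}

On the other hand, the iterated residues of $\gamma$ at a point of codimension two of $\cW$ sum to zero \cite[\S1]{K}. So the orders of $g$ can be read from \eqref{res}. Put $r_j=r(1,1,\zeta_p^j)$. Along $C_j$, the function $1-y$ has valuation $v(\lambda')$, and $1-y/\beta$ has valuation $v(1-\beta)$ for $\beta\ne1$.

The number $v(1-\beta)$ is zero unless $\beta$ has order $p^i$, and then it depends only on $i$. For $p^i\mid n$, a faithful character of $\mu_n$ summed over the elements of order $p^i$ gives $-1$ if $i=1$ and $0$ if $i\ge2$. Thus
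\[
\sum_{\beta\ne1}r(1,\beta,1)\,v(1-\beta)=v(n)-\theta(n),
\]
whether or not $p$ divides $n$. So the first class in \eqref{res} has valuation $r_j\delta'$ along $C_j$. Likewise the second has valuation $-r_j\delta$ along $C_j'$. If $e_F$ is the ramification index of $F$, it follows that
\[
\ord_{C_j}(g)-\ord_{C'_j}(g)=-e_F\,r_j(\delta+\delta')
=-e_F\,r_j\bigl(\theta(N)-\theta(m)-\theta(n)\bigr).
\]
Since $r$ is non-trivial on $\mu_p$, this contradicts \eqref{const}. \qed

\section{Proof of the Classification}

By Theorem \ref{real}, $\ba$ is of Schwarz type if and only if $H^{1,1}=0$, and otherwise $\rho_\R$ is injective. This proves (A) and the first assertion of (B). It remains to prove (C), and to find a prime satisfying \eqref{ineq} in case (B).

\subsection{Step 1: The exceptional cases}
Equivalent quadruples give the same sequence \eqref{gysin}, up to a permutation of the coordinates and a conjugation of the coefficients. By Lemma \ref{key1}, it suffices to treat the four representatives.

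\smallskip\noindent\emph{Case} (E1).
The involution $\iota(z_1,z_2,z_3,z_4)=(z_3,z_4,z_1,z_2)$ preserves $U$. It lifts to an involution of the Fermat covering $z_i=Z_i^N$ and fixes the character of $\cL$. So $\cL$ descends to $U/\iota$ in two ways $\cL^\pm$, provided that $\iota$ acts freely. A fixed point satisfies $(z_3,z_4)=\pm(z_1,z_2)$, and hence lies on $D_4$ or $D_3$. Thus the action on $U$ is free.

The Euler characteristic of $U$ is $2$, so that of $U/\iota$ is $1$. Since only $H^2$ is non-zero, both summands of
\[
H^2(U,\cL)=H^2(U/\iota,\cL^+)\oplus H^2(U/\iota,\cL^-)
\]
have rank one over $L$. One of them maps isomorphically onto $L(-2)$. This splits \eqref{gysin} in every realization.

\smallskip\noindent\emph{Case} (E2).
By Lemma \ref{key1} we may take for $f$ the Legendre family $y^2=x(x-1)(x-t)$, with $l=8$. Its monodromy group is a congruence subgroup. The eighth root of the modular function $t$ is the eta quotient
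\[
\sqrt2\,\eta(\tau/2)\eta(2\tau)^2/\eta(\tau)^3,
\]
which is also invariant under a congruence subgroup. So $\pi^{-1}(S)$ has a finite \'etale covering by a modular curve $Y$ of full level, over which the Legendre curve becomes the universal curve $h\colon\mathscr E\to Y$. Hence $M^{(8)}$ is a direct summand of $H^1(Y,R^1h_*\Q)$.

By Beilinson's theorem on the Eisenstein symbol (\cite{Be2}, \cite{SS}), $H^2_\cM(\mathscr E,\Q(2))$ maps onto the space of residues at the cusps. The weight filtration of $H^1(Y,R^1h_*\Q)$ therefore splits in every realization, and so does \eqref{ext}.

\smallskip\noindent\emph{Cases} (E3) \emph{and} (E4).
These are $(s,2s;2s',s')$ with $(s,s')=(\frac1{12},\frac7{12})$ and $(\frac1{15},\frac4{15})$. Lemma \ref{key3} gives a class with $r_{23}=0$ and $|r_{24}|=3|r_{34}|\ne0$.

Now reorder the coordinates as $(z_1,z_3,z_2,z_4)$ in case (E3), and as $(z_2,z_4,z_1,z_3)$ in case (E4). The exponents become $\frac1{12}(1,2,2,7)$ and $\frac1{15}(2,4,1,8)$, which again satisfy the hypothesis of Lemma \ref{key3}. Both reorderings fix $D_4$ and exchange $D_2$ with $D_3$. So there is a second class, with $r_{23}=0$ and $|r_{34}|=3|r_{24}|\ne0$.

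The two vectors $(r_{24},r_{34})$ are linearly independent over $L$. Hence some linear combination $\gamma$ of the two classes satisfies
\[
r_{23}(\gamma)=r_{24}(\gamma)=0,\qquad r_{34}(\gamma)\ne0 .
\]
The residue of $\gamma$ along $D_2$ then lies in $H^1_\cM(D_2,\cL(1))$. This group is zero. Indeed, $\cL$ has the exponent $3s\ne0$ on $D_2\cong\G_m$, while the Galois group of a Kummer covering of $\G_m$ acts trivially on its units tensored with $\Q$. So $\gamma$ extends to $H^2_\cM(U,\cL(2))$, and its realizations split \eqref{gysin}. This proves (C).

\subsection{Step 2: Schwarz's list}\label{list}
Lift the entries of $\ba$ to rational numbers $c_1,\dots,c_4$ with sum $1$, and put $(\lambda,\mu,\nu)=(c_1+c_2,\,c_1+c_3,\,c_1+c_4)$. Then
\[
(c_1,\dots,c_4)=\tfrac12(\lambda+\mu+\nu-1,\ 1+\lambda-\mu-\nu,\ 1-\lambda+\mu-\nu,\ 1-\lambda-\mu+\nu).
\]
The equation of ${}_2F_1(c_1,1-c_4;c_1+c_2;x)$ is irreducible, because no $c_i$ is an integer. The condition $|s\ba|\ne2$ says that $\{sc_1,-sc_4\}$ and $\{0,s(c_1+c_2)\}$ interlace on $\R/\Z$. By \cite[Theorem 4.8]{BH}, $\ba$ is therefore of Schwarz type if and only if this equation has finite monodromy.

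By Schwarz \cite{Sch}, this happens exactly when $(\lambda,\mu,\nu)$ is $(\frac12,\frac12,*)$ or one of the fourteen triples below. Triples are taken up to permutations, changes of signs, and the addition of integer vectors with even sum. These operations change $(c_i)$ modulo $\Z$ only by a permutation and a common sign.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cc|cc|cc}
(\lambda,\mu,\nu)&N&(\lambda,\mu,\nu)&N&(\lambda,\mu,\nu)&N\\ \hline
(\frac12,\frac13,\frac13)&12&(\frac25,\frac13,\frac13)&30&(\frac23,\frac13,\frac15)&30\\
(\frac23,\frac13,\frac13)&6&(\frac23,\frac15,\frac15)&30&(\frac45,\frac15,\frac15)&10\\
(\frac12,\frac13,\frac14)&24&(\frac12,\frac25,\frac15)&20&(\frac12,\frac25,\frac13)&60\\
(\frac23,\frac14,\frac14)^\dagger&12&(\frac35,\frac13,\frac15)^\dagger&15&(\frac35,\frac25,\frac13)&30\\
(\frac12,\frac13,\frac15)&60&(\frac25,\frac25,\frac25)&10&&
\end{array}
\]
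The three denominators of a triple are $m$, $n$ and the order of $a_1+a_2$, in some order. The inequality \eqref{ineq} holds in each of the following situations:
\begin{enumerate}
\item[(i)] $p=2$, one of $m$ and $n$ is odd, and $v_2(N)>v_2(mn)$;
\item[(ii)] $p$ divides $N$ but not $mn$.
\end{enumerate}

For the twelve unmarked triples, $v_2(N)$ exceeds the $2$-adic valuation of each denominator. So (i) applies unless $m$ and $n$ are both even. That happens only for $(\frac12,\frac13,\frac14)$ with $\{m,n\}=\{2,4\}$, and then (ii) applies with $p=3$.

For $(\frac23,\frac14,\frac14)$ we have $(c_i)=\frac1{12}(1,7,2,2)$. If $m=n=4$, then (ii) applies with $p=3$. Otherwise $a_1+a_2$ has order $4$, and $\ba$ is of type (E3).

For $(\frac35,\frac13,\frac15)$ we have $(c_i)=\frac1{15}(1,8,4,2)$. If $m=n=5$, then (ii) applies with $p=3$. Otherwise $\ba$ is equivalent to $\frac1{15}(1,2;8,4)$ or to $\frac1{15}(1,8;4,2)$. Twice the latter is $\frac1{15}(2,1;8,4)$, so both are of type (E4).

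For $(\frac12,\frac12,*)$, the entries of $\ba$ are $x,x,\frac12-x,\frac12-x$ in some order, with $2x\ne0$. Either $\ba$ is of type (E1), or it is equivalent to $(x,x;\frac12-x,\frac12-x)$, for which $m=n=2$. In the second case, (ii) applies if $N$ has an odd prime factor. If $N=2^r$, then \eqref{ineq} with $p=2$ reads $r+1>4$. This leaves $N=4$ and $N=8$, which are of types (E1) and (E2).

Together with Theorem \ref{ram}, this proves (B) and completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
By Theorem \ref{main}, the dimension of the common kernel is the number of $\chi\colon R\to\ol\Q$ for which $\ba$ has a zero entry or is exceptional. Fix the restriction of $\chi$ to $K$. This fixes $m$ and $n$, and we count the possible values of $k/l\in\Q/\Z$.

If $m=n=2$, then $\ba=(x,x;\frac12-x,\frac12-x)$, and the condition is $8x=0$. This gives at most eight values, and exactly eight for the Legendre family when $8\mid l$.

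Otherwise, at most four values give a zero entry. The pair $\{m,n\}$ allows at most one of the types (E1), (E3) and (E4), for which it contains $2$, equals $\{3,4\}$ and equals $\{3,5\}$ respectively. These types require $a_1+a_2$ to have order $2$, $4$ and $5$ respectively, and (E4) also requires $a_1$ to have odd order. Each leaves at most four values. This proves the bound.

Finally, a cycle which vanishes in $H^3_\cM(X^{(l)},\Q(2))$ is the boundary of an element of $H^2_\cM(-,\Q(2))$ of the complement of the fibers over $\mu_l$. The realizations of this element vanish on a smooth fiber for reasons of weight, so they define elements of $M^{(l)}(2)$. These lift the class of the cycle, which therefore lies in the common kernel. \qed

\end{document}
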